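\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newcommand{\p}{\mathbb{P}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sW}{\mathscr{W}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{say}[thm]{}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{remark}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\begin{document}

\title{On the leaves of del Pezzo foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Araujo and Druel: on a complex projective
manifold other than $\p^n$, the general leaf of a del Pezzo foliation is
algebraic and rationally connected. We show that such a foliation restricts to
an ample vector bundle on a general complete intersection curve, so that the
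criterion of Bogomolov and McQuillan applies directly.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Kobayashi and Ochiai showed that a Fano manifold of dimension $n$ has index at
most $n+1$, and that only $\p^n$ attains this bound (\cite{KO73}). There is a
parallel theory for foliations. A foliation $\sF\subsetneq T_X$ of rank $r$ on a
complex projective manifold $X$ is \emph{Fano} if $-K_{\sF}=c_1(\sF)$ is ample.
Its \emph{index} $\iota_{\sF}$ is then the largest integer $\iota$ such that
$-K_{\sF}\sim\iota A$ for some divisor $A$. By \cite[Theorem 1.1]{ADK08}, one has
$\iota_{\sF}\le r-1$ unless $X\simeq\p^n$. Fano foliations with
$\iota_{\sF}=r-1$ are called \emph{del Pezzo foliations}. The purpose of this
paper is to give a simple proof of the main result of Araujo and Druel about them.

\begin{thm}[{\cite[Theorem 1.1]{AD13}}]\label{thm:main}
On a complex projective manifold $X\not\simeq\p^n$, every del Pezzo foliation
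$\sF\subsetneq T_X$ is algebraically integrable, and the closure of its general
leaf is rationally connected.
\end{thm}

As in \cite{AD13}, we rely on the following general criterion.

\begin{thm}[{\cite[Theorem 0.1]{BM16}, \cite[Theorem 1]{KST07}}]\label{thm:BM}
Suppose that a foliation $\sF$ on a complex projective manifold $X$ is a
subbundle of $T_X$ along a complete curve $C$, and that $\sF|_C$ is ample. Then
all leaves meeting $C$ are algebraic, and the leaf through a general point of $C$
has rationally connected closure.
\end{thm}

The difficulty, pointed out in \cite{AD13}, is to find such a curve $C$. The
original proof gets around it. It distinguishes cases according to the splitting
type of $\sF$ on minimal rational curves, argues by induction on the dimension,
and applies Theorem~\ref{thm:BM} to several subfoliations and quotient
foliations. It also uses the characterizations of $\p^n$ from \cite{ADK08}.

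Araujo and Druel later obtained a second proof, as a consequence of two more
general theorems, one on algebraicity and one on rational connectedness
(\cite[Theorems 1.5 and 1.8]{AD19}). The tools of that paper include the theorem
of Campana and P\u{a}un \cite{CP19}, log leaves, the pseudo-effectivity of
relative adjoint divisors, and an adjunction-theoretic lemma of H\"oring proved
with the minimal model program (\cite[Lemma 2.5]{Hor14}). Liu extended the
algebraicity statement to singular varieties (\cite[Theorem 1.3]{Liu23}). His
approach uses \cite{CP19}, singularities of pairs, and the theorem on relative
anti-canonical divisors \cite[Theorem 5.1]{AD13}.

We show that a general complete intersection curve already satisfies the
hypothesis of Theorem~\ref{thm:BM}. Given a polarization, the \emph{positive
part} $\sF^+$ of a Fano foliation $\sF$ is the largest term of its
Harder-Narasimhan filtration whose graded pieces all have positive slope.

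\begin{thm}\label{thm:positive}
Let $\sF\subsetneq T_X$ be a Fano foliation on a complex projective manifold
$X\not\simeq\p^n$. Then, for every polarization, $\sF^+$ has rank at least
$\iota_{\sF}+1$. In particular, $\sF^+=\sF$ if $\sF$ is a del Pezzo foliation.
\end{thm}

Here is the idea of the proof. Suppose that $\sF^+$ has rank $s\le\iota_{\sF}$.
A twisted top degree form on a leaf of $\sF^+$ extends, by Kawamata-Viehweg
vanishing, to the family of leaves through a curve $C$. It then induces a $1$-form
on $C$ with exactly one simple pole, which the residue theorem forbids. The
absence of such forms implies that the closures of the leaves have normalization
$\p^s$. One intersection number on a $\p^s$-bundle over $C$ then shows that these
closures have a common point, and this forces $X\simeq\p^n$.

Besides Theorem~\ref{thm:BM} and the algebraicity theorem of Hartshorne on which
it rests, the argument needs three classical results: the Mehta-Ramanathan
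theorem, Kawamata-Viehweg vanishing, and the characterization of $\p^m$ as a
variety of degree one. It does not use minimal rational curves, semipositivity
theorems, singularities of pairs or the minimal model program. No result of
\cite{ADK08,AD13,AD19,CP19,Hor14,Liu23} is needed.

Several ideas do come from these works. The positive part is used in
\cite[Propositions 7.5 and 7.7]{AD13} to treat Picard number one, and looking for
a common point of the leaves goes back to \cite[Proposition 5.3]{AD13}. The
closest work in method is H\"oring's \cite{Hor14}. It studies the leaves of a
Harder-Narasimhan subsheaf through their adjoint divisors, and shows that for
foliations of index $r$ they form a projective bundle containing a contracted
divisor. Our contribution is to replace the positivity theorems by the residue
argument, and to work throughout over a curve joining two general points. We do
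not revisit the classification results of \cite{AD13}.

Section~\ref{sec:adjoint} contains three lemmas on adjoint linear systems. In
Section~\ref{sec:positive} we prove a vanishing statement for the leaves of
$\sF^+$. Theorems~\ref{thm:positive} and~\ref{thm:main} are proved in
Section~\ref{sec:proof}.

\medskip

\noindent{\bf Notation and conventions.}
The ground field is $\mathbb C$. Varieties are reduced and irreducible, and
$n=\dim X$. A foliation on $X$ is a nonzero saturated subsheaf
$\sF\subsetneq T_X$ that is stable under the Lie bracket. A bar denotes Zariski
closure. Projective bundles $\p(\sW)$ parametrize rank one quotients of $\sW$.


\section{Adjoint linear systems}\label{sec:adjoint}

\begin{say}[Two classical theorems]\label{say:classical}
We will use the following results.
\begin{enumerate}
\item (Kawamata-Viehweg, see \cite[Theorem 4.3.1]{Laz04}.) If $B$ is a nef and big
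divisor on a projective manifold $Y$, then $H^i(Y,K_Y+B)=0$ for $i>0$.
\item (Kobayashi-Ochiai, \cite[Theorem 1.1]{KO73}; see also \cite{Fuj75}.) Let $A$
be an ample Cartier divisor on a projective variety $V$ of dimension $m$, not
necessarily normal. If $A^m=1$ and $h^0(V,A)\ge m+1$, then
$(V,A)\simeq(\p^m,\sO(1))$.
\end{enumerate}
\end{say}

The first lemma is due to Fujita (\cite[\S 2]{Fuj89}), and the second is well
known. We include proofs.

\begin{lemma}\label{lemma:fujita}
Let $A$ be an ample Cartier divisor on a normal projective variety $V$ of
dimension $m\ge1$, and let $\mu:\hat V\to V$ be a resolution. If
$H^0(\hat V,K_{\hat V}+k\mu^*A)=0$ for $1\le k\le m$, then
$(V,A)\simeq(\p^m,\sO(1))$.
\end{lemma}

\begin{proof}
Set $d=A^m$. By \ref{say:classical}(1), the polynomial
$P(k)=\chi(\hat V,K_{\hat V}+k\mu^*A)$ equals $h^0(\hat V,K_{\hat V}+k\mu^*A)$ for
$k\ge1$. So it vanishes at $1,\dots,m$, and $P(k)=d\binom{k-1}{m}$. Comparing the
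coefficient of $k^{m-1}$ with the Riemann-Roch formula, we get
\[
\big(K_{\hat V}+(m+1)\mu^*A\big)\cdot(\mu^*A)^{m-1}=0.
\]
Since $P(m+1)=d>0$, there is an effective divisor $E\sim K_{\hat V}+(m+1)\mu^*A$.
By the displayed equality, $E$ is $\mu$-exceptional. As $V$ is normal, for $j\ge0$
we have
\[
h^0(V,jA)=h^0(\hat V,E+j\mu^*A)=P(m+1+j)=d\tbinom{m+j}{m}.
\]
Taking $j=0$ gives $d=1$, and then $j=1$ gives $h^0(V,A)=m+1$. Now apply
\ref{say:classical}(2).
\end{proof}

\begin{lemma}\label{lemma:lines}
Let $A$ be an ample divisor on a projective manifold $X$, and let $z\in X$.
Suppose that the images of the morphisms $u:\p^1\to X$ with $u(0)=z$ and
$\deg u^*A=1$ cover a Zariski dense subset of $X$. Then
$(X,A)\simeq(\p^n,\sO(1))$.
\end{lemma}

\begin{proof}
These morphisms form a scheme of finite type. So it contains a smooth locally
closed subvariety $M$ whose evaluation map $e:\p^1\times M\to X$ is dominant.
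After cutting $M$ with general hyperplanes, we may assume that $\dim M=n-1$. The
Jacobian determinant of $e$ is a nonzero section of $K_{\p^1\times M}-e^*K_X$.
Since $e$ is constant on $\{0\}\times M$, the $n-1$ columns of the Jacobian matrix
that correspond to $M$ vanish along this divisor. So the determinant vanishes
there to order at least $n-1$. Restricting it to a general curve
$\p^1\times\{u\}$, we get $-2-\deg u^*K_X\ge n-1$.

Hence, for $k\le n$, the divisor $K_X+kA$ has negative degree on curves covering a
dense subset of $X$, and so it has no nonzero section. We conclude by
Lemma~\ref{lemma:fujita}.
\end{proof}

The next lemma takes the place of the semipositivity theorems. The idea of
deducing semipositivity from vanishing is Koll\'ar's (\cite{Kol86}). A related
argument for quadric bundles appears in \cite[Proposition 3.4]{Hor14}.

\begin{lemma}\label{lemma:residue}
Let $Y$ be a projective manifold, $R\subset Y$ a smooth prime divisor, and
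$\Gamma\subset Y$ a smooth complete curve that meets $R$ at exactly one point $p$,
transversally. Let $B$ be a nef and big divisor on $Y$ such that
$(K_Y+B)|_\Gamma\sim K_\Gamma$. Then every section of $K_R+B|_R$ vanishes at $p$.
\end{lemma}

\begin{proof}
Since $H^1(Y,K_Y+B)=0$, every such section extends to a section of $K_Y+R+B$. Its
restriction to $\Gamma$ is a section of $K_\Gamma+p$, that is, a $1$-form with at
most a simple pole at $p$ and no other pole. The residue at $p$ must be zero,
which means that the section vanishes at $p$.
\end{proof}


\section{The positive part of a Fano foliation}\label{sec:positive}

In this section $\sF\subsetneq T_X$ is a Fano foliation on a projective manifold
$X$, and $H$ is an ample divisor. The constructions in
\ref{say:test}--\ref{say:graph} are standard (see \cite{BM16} and \cite{KST07}).

\begin{say}[Test curves]\label{say:test}
Consider the Harder-Narasimhan filtration of $\sF$ with respect to $H$. Let
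$S\subset X$ be the closed set where $T_X/\sF$ or one of the graded pieces is not
locally free. It has codimension at least $2$. By the Mehta-Ramanathan theorem
\cite[Theorem 6.1]{MR82}, there are very ample multiples $m_1H,\dots,m_{n-1}H$ and
a dense open subset of $\prod_i|m_iH|$ with the following property. For $(H_i)$ in
this subset, $C=H_1\cap\dots\cap H_{n-1}$ is a smooth connected curve disjoint
from $S$, and all the graded pieces restrict to semistable bundles on $C$. We call
these curves \emph{test curves}.

The triples $(x,y,(H_i))$ with $x\ne y$ and $x,y\in\bigcap H_i$ form a locally
trivial bundle over the complement of the diagonal in $X\times X$. Hence the pairs
of distinct points that lie on a common test curve form a dense open subset of
$X\times X$. It follows that the union $X_0$ of all test curves is a dense open
subset of $X$, and that
\begin{equation}\label{eq:join}
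\text{every $x\in X_0$ is joined to a general point of $X$ by a test curve.}
\end{equation}
\end{say}

\begin{say}[The positive part and its leaves]\label{say:positive}
Set $\sG=\sF^+$ and let $s<n$ be its rank. Since $\sF$ has positive slope,
$s\ge1$. Let $C$ be a test curve. A semistable bundle of positive degree on $C$ is
ample (\cite[Theorem 2.4]{Har71}), so $\sG|_C$ is ample. On the other hand,
$(\sF/\sG)|_C$ has no subsheaf of positive degree. In particular,
\begin{equation}\label{eq:degree}
-K_{\sG}\cdot C\ \ge\ -K_{\sF}\cdot C.
\end{equation}
Moreover, since $\wedge^2\sG|_C$ is ample or zero, the $\sO_X$-linear map
$\wedge^2\sG\to\sF/\sG$ induced by the Lie bracket vanishes on every test curve.
Its target is torsion free, so the map is zero and $\sG$ is a foliation.

For $x\in X_0$, let $L_x$ be the leaf of $\sG|_{X\setminus S}$ through $x$. It is
algebraic by Theorem~\ref{thm:BM}, that is, $\dim\bar L_x=s$. The singular locus
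of $\bar L_x$ is $\sG$-invariant and has dimension less than $s$, so it lies in
$S$. Therefore $L_x=\bar L_x\setminus S$, and this is a smooth variety.
\end{say}

\begin{say}[The family of leaves over a test curve]\label{say:graph}
Let $C$ be a test curve, and $\Gamma\subset C\times X$ the graph of its inclusion
in $X$. By Frobenius' theorem, small neighborhoods of the points $(c,c)$ in
$\{c\}\times L_c$ sweep out a connected locally closed complex submanifold
$V\supset\Gamma$ of dimension $s+1$. The normal bundle of $\Gamma$ in $V$ is
$\sG|_C$, which is ample. Now Hartshorne's theorem says that a connected locally
closed submanifold of a projective manifold has the same dimension as its Zariski
closure, provided it contains a smooth complete curve with ample normal bundle
(\cite[Theorem 6.7]{Har68}; see \cite[Theorem 3.5]{Bos01} and
\cite[\S4.2]{KST07}). So $\dim\bar V=s+1$.

Let $Y$ be the normalization of $\bar V$, with projections
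\[
f:Y\to C\qquad\text{and}\qquad g:Y\to X.
\]
Note that $g$ is finite on each fiber $Y_c=f^{-1}(c)$. At each of its points, $V$
is a smooth analytic branch of $\bar V$. So $V$ lifts to an analytic open subset
of $Y$, and we view $\Gamma\simeq C$ as a section of $f$. The following hold.
\begin{enumerate}
\item $Y$ and $f$ are smooth along $\Gamma$, and $N_{\Gamma/Y}\simeq\sG|_C$.
\item For every $c\in C$, the map $g$ sends the germ of $Y_c$ at the point
$Y_c\cap\Gamma$ isomorphically onto the germ of $L_c$ at $c$.
\item For general $c\in C$, the map $g:Y_c\to\bar L_c$ is the normalization.
\end{enumerate}
The first two are properties of $V$. For (3), note that $f$ has connected fibers,
because it has a section. So its general fiber is normal and irreducible, and $g$
maps it birationally onto its image. By (2), this image is $\bar L_c$.
\end{say}

\begin{prop}\label{prop:vanishing}
Let $A$ be an ample divisor on $X$, and $k$ a positive integer such that
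$(K_{\sG}+kA)\cdot C\le0$ for test curves $C$. Let $L$ be a leaf of $\sG$ through a
point of $X_0$, and $\mu:\hat L\to\bar L$ a resolution. Then
$H^0(\hat L,K_{\hat L}+k\mu^*A)=0$.
\end{prop}

\begin{proof}
Suppose that $\omega$ is a nonzero section. Choose $x\in L\cap X_0$ such that
$\mu$ is an isomorphism over a neighborhood of $x$, and $\omega$ does not vanish
at $\mu^{-1}(x)$. By \eqref{eq:join}, there is a test curve $C\not\subset\bar L$
through $x$. Form $Y$ as in \ref{say:graph}. The variety $g(Y)$ contains both
$\bar L$ and $C$, so it has dimension $s+1$, and $g^*A$ is nef and big. By the
assumption on $k$, the divisor
\[
B=k\,g^*A-f^*\big((K_{\sG}+kA)|_C\big)
\]
is also nef and big. We have $B|_\Gamma\sim-K_{\sG}|_C$, so
$(K_Y+B)|_\Gamma\sim K_\Gamma$ by \ref{say:graph}(1) and adjunction.

Let $p$ be the point $Y_x\cap\Gamma$, and $R$ the irreducible component of $Y_x$
through $p$. Both $Y$ and $R$ are smooth near $\Gamma$. Take a resolution of the
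pair $(Y,R)$ that is an isomorphism near $\Gamma$, and replace $R$ by its strict
transform and $B$ by its pullback. Then $Y$, $R$, $\Gamma$ and $B$ satisfy the
hypotheses of Lemma~\ref{lemma:residue}, and $B|_R\sim k\,g^*A|_R$.

The rational map $\mu^{-1}\circ g:R\dashrightarrow\hat L$ is defined outside a
subset of codimension at least $2$. So $\omega$ pulls back, as a twisted $s$-form,
to a section of $K_R+B|_R$. By \ref{say:graph}(2), the map is a local isomorphism
at $p$, so this section does not vanish at $p$. This contradicts
Lemma~\ref{lemma:residue}.
\end{proof}


\section{The index and the rank of the positive part}\label{sec:proof}

We now prove the theorems stated in the introduction, keeping the notation of
Section~\ref{sec:positive}.

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
Write $-K_{\sF}\sim\iota A$, with $\iota=\iota_{\sF}$ and $A$ ample. We assume
that $s\le\iota$, and prove that $X\simeq\p^n$. In the first three steps, $C$ is
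an arbitrary test curve, $Y$ is as in \ref{say:graph}, and $\xi=g^*A$.

\begin{step}
We show that $s=\iota$, and that $Y$ is a $\p^s$-bundle over $C$ with tautological
class $\xi$.

\smallskip

By \eqref{eq:degree}, Proposition~\ref{prop:vanishing} applies for
$1\le k\le\iota$. So, by Lemma~\ref{lemma:fujita}, for every $x\in X_0$ the
normalization of $\bar L_x$, polarized by $A$, is $(\p^s,\sO(1))$. Since
$K_{\p^s}\otimes\sO(s+1)$ has a nonzero section, the vanishing fails for $k=s+1$.
Hence $s=\iota$.

By \ref{say:graph}(3), the general fiber of the flat morphism $f$ is
$(\p^s,\sO(1))$. We now argue as in \cite[Corollary 5.4]{Fuj75}. Every fiber $Y_c$
has degree one with respect to the ample divisor $\xi|_{Y_c}$, so it is
irreducible and generically reduced. It is then reduced, being a Cartier divisor
on a normal variety. By semicontinuity $h^0(Y_c,\xi|_{Y_c})\ge s+1$, and so
$(Y_c,\xi|_{Y_c})\simeq(\p^s,\sO(1))$ by \ref{say:classical}(2). Thus
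$Y\simeq\p(\sW)$ with $\sW=f_*\sO_Y(\xi)$. Moreover, \ref{say:graph}(2) now gives
$g(Y_c)=\bar L_c$ for \emph{every} $c\in C$.
\end{step}

\begin{step}
We show that $g^{-1}(S)$ contains a prime divisor $D$.

\smallskip

Otherwise, a general line $\ell$ in a general fiber $Y_c\simeq\p^s$ avoids
$g^{-1}(S)$. By \ref{say:positive} and \ref{say:graph}(3), the map $g$ identifies
$Y_c\setminus g^{-1}(S)$ with $L_c$, so we may view $\ell$ as a curve in $L_c$.
Then $\sG|_\ell=T_{\p^s}|_\ell$ has degree $s+1$, while $\sF|_\ell$ has degree
$\iota=s$. Hence $\deg(\sF/\sG)|_\ell=-1$.

On the other hand, since $\sF$ and $\sG$ are both foliations, the rule
\[
\nabla_v(w\bmod\sG)=[v,w]\bmod\sG\qquad(v\in\sG,\ w\in\sF)
\]
defines a holomorphic connection on $(\sF/\sG)|_{L_c}$, the Bott connection. A
vector bundle with a holomorphic connection on a complete curve has degree zero,
and we have reached a contradiction.
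\end{step}

\begin{step}
We show that $Z=g(D)$ is an irreducible component of $\bar L_c\cap S$ for every
$c\in C$.

\smallskip

Let $\Phi$ be the class of a fiber of $f$. Set $a=A\cdot C=\xi\cdot\Gamma$ and
$b=\deg\sW=\xi^{s+1}$. Then $-K_{Y/C}\equiv(s+1)\xi-b\,\Phi$. By
\ref{say:graph}(1) and \eqref{eq:degree},
\[
(s+1)a-b\ =\ -K_{Y/C}\cdot\Gamma\ =\ -K_{\sG}\cdot C\ \ge\ sa,
\]
so $b\le a$. Since $C\cap S=\emptyset$, the divisor $D$ is disjoint from $\Gamma$.
So it is not a fiber of $f$, and $D\equiv d(\xi-a\Phi)$ for some $d>0$. Therefore
\[
\xi^s\cdot D\ =\ d(b-a)\ \le\ 0.
\]
As $A$ is ample, this implies that $\dim Z\le s-1$. For every $c\in C$, the
hypersurface $D\cap Y_c$ of $Y_c$ has dimension $s-1$, and $g$ is finite on it.
Since $Z$ is irreducible, we get $Z=g(D\cap Y_c)\subset\bar L_c\cap S$ and
$\dim Z=s-1$. The claim follows, because $\dim(\bar L_c\cap S)<s$.
\end{step}

\begin{step}
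We show that $X\simeq\p^n$.

\smallskip

Fix $x\in X_0$, and choose points $z_1,\dots,z_m$, one on each irreducible
component of $\bar L_x\cap S$. By \eqref{eq:join}, a general point $y\in X$ lies
on a test curve through $x$. Step~3 for this curve shows that
$\bar L_y=g(Y_y)$ contains one of the $z_i$. A line in $Y_y\simeq\p^s$ through
preimages of $z_i$ and $y$ gives a morphism $u:\p^1\to X$ with $u(0)=z_i$,
$y\in u(\p^1)$ and $\deg u^*A=1$. Since there are finitely many $z_i$, one of them
occurs for a Zariski dense set of points $y$. Hence $X\simeq\p^n$ by
Lemma~\ref{lemma:lines}.
\end{step}

This proves the first assertion. If $\sF$ is a del Pezzo foliation, then $\sF^+$
is a saturated subsheaf of $\sF$ of full rank, so $\sF^+=\sF$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:positive}, $\sF=\sF^+$. So $\sF|_C$ is an ample subbundle of
$T_X|_C$ for every test curve $C$. By Theorem~\ref{thm:BM}, the leaf through every
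point of $X_0$ is algebraic, and its closure is rationally connected for a Zariski
dense set of such points. The general leaves of a foliation with algebraic leaves
are the fibers of a rational map (\cite{GM89}), and rational connectedness is
invariant in smooth projective families (\cite[IV.3.11]{Kol96}). So the closure of
the general leaf is rationally connected.
\end{proof}

\begin{rem}
Step~1 shows that the rank of $\sF^+$ is at least $\iota_{\sF}$ on every $X$,
including $\p^n$. So the argument also recovers the result of \cite{ADK08} quoted
in the introduction: a Fano foliation of rank $r$ has $\iota_{\sF}\le r$, with
equality only if $X\simeq\p^n$.
\end{rem}

\begin{rem}
The integrability of $\sF$ is essential in Step~2. On the flag threefold
$X\subset\p^2\times\p^2$, the contact distribution $\sO_X(2,-1)\oplus\sO_X(-1,2)$
has ample determinant $\sO_X(1,1)$. For the polarization $\sO_X(3,1)$, its
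positive part is $\sO_X(-1,2)$, which has rank one.
\end{rem}


\end{document}
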